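\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Ev}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eb}{\bar\eta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title[Uniform bounds for ASEP]{Uniform two-sided bounds for the second
class particle in the asymmetric simple exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exclusion process, second class particle, two-point function,
heat kernel bounds, moment bounds, crossover}
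\subjclass[2020]{60K35}

\begin{abstract}
We prove matching upper and lower bounds for the probability that the second
class particle of the stationary asymmetric simple exclusion process is at a
given site at a given time. The bounds hold for every site, time, density and
asymmetry, with absolute constants. They determine the order of all moments,
jointly in all the parameters. The lower bound rests on an approximate
Chapman--Kolmogorov inequality for the second class particle.
\end{abstract}
\maketitle

\section{Introduction}

In the asymmetric simple exclusion process (ASEP), particles on $\bZ$ attempt
steps to the right at rate $p$ and to the left at rate $q=1-p$. A step is
carried out only if its target is empty. We take $1/2<p\le1$.

Bal\'azs and Sepp\"al\"ainen \cite[Theorem 1.1]{BS}, \cite{BS2} proved that in
equilibrium the $m$th absolute central moment of a second class particle has
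order $t^{2m/3}$ for $1\le m<3$. Their constants depend on $p$ and degenerate
as the density tends to $0$ or $1$. We strengthen this theorem in two ways.

\medskip

(i) We find the order of every moment with constants that do not depend on
the moment, the time, the density or the asymmetry. This covers the whole
passage from diffusive to $t^{2/3}$ behavior, whether the interaction is made
weak by small asymmetry, by low density of particles or holes, or by both.

\medskip

(ii) We obtain the moments from two-sided bounds on the probability of each
individual site. These bounds are equally uniform, and they hold on all of
$\bZ$.

\medskip

We first fix the setting. The general theory is in \cite{Lig}.

\medskip

{\bf Graphical construction.}
Give each edge $\{i,i+1\}$ an independent rate one Poisson clock. Mark each
ring independently {\sl right} with probability $p$ and {\sl left} with
probability $q$. If an edge rings while exactly one of its ends is occupied,
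the particle is put at the end named by the mark. Other rings have no effect.
This defines the process $\eta(t)\in\{0,1\}^\bZ$. Almost surely, the edges that
are silent during $[0,t]$ cut $\bZ$ into finite intervals that do not interact.
Passages from finite to infinite configurations below are justified by this
fact.

\medskip

{\bf Invariant distributions.}
The Bernoulli product measure $\nu^\rho$ of density $\rho\in(0,1)$ is
invariant. Put
\[
\theta=p-q,\qquad \chi=\rho(1-\rho),\qquad \kappa=\theta^2\chi,\qquad
V=V^\rho=\theta(1-2\rho).
\]
The map $\eta_i\mapsto1-\eta_{-i}$ preserves the dynamics and exchanges the
densities $\rho$ and $1-\rho$. We call it, and its translates, the
{\sl particle-hole symmetry}.

\medskip

{\bf Basic coupling and second class particles.}
Processes that use the same clocks and marks are in {\sl basic coupling}. This
coupling preserves coordinatewise order. Given a configuration $\eta$, run the
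two configurations obtained by resetting $\eta_0$ to $0$ and to $1$. At time $t$
they differ at a single site $Q^\eta(t)$, the position of the {\sl second class
particle}. When $\eta$ has law $\nu^\rho$ we write $Q(t)$ and $\Pv^\rho$, and set
\[
S_t(x)=\Pv^\rho\{Q(t)=x\}.
\]

\medskip

{\bf Current.}
Let $J_0(t)$ be the net number of jumps from $0$ to $1$ during $[0,t]$, and
define $J_x(t)$ for all $x$ by $J_{x-1}(t)-J_x(t)=\eta_x(t)$. For the stationary
process it is shown in \cite[Section 2]{BS} that
\be\label{eq:known}
\begin{gathered}
\Cov^\rho[\eta_x(t),\eta_0(0)]=\chi S_t(x),\qquad \Ev^\rho Q(t)=Vt,\\
\Var^\rho J_x(t)=\chi\,\Ev^\rho|Q(t)-x|.
\end{gathered}
\ee

\medskip

{\bf Scale and rate function.}
Averaged over its initial neighbors, $Q$ starts out with right and left jump
rates
\[
r_+=p(1-\rho)+q\rho,\qquad r_-=q(1-\rho)+p\rho.
\]
They satisfy $r_++r_-=1$, $r_+-r_-=V$ and $r_+r_-=pq+\kappa$. In particular
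$r_\pm\ge\kappa$. The Cram\'er function of the random walk with these rates is
\[
\Gamma_t(x)=\sup_{\lambda\in\bR}\{\lambda x-t\psi(\lambda)\},\qquad
\psi(\lambda)=r_+(e^\lambda-1)+r_-(e^{-\lambda}-1).
\]
Define
\[
\sigma(t)=\max\bigl\{1,\,t^{1/2},\,(\kappa t^2)^{1/3}\bigr\},\qquad
I_t(x)=\min\Bigl\{\Gamma_t(x),\,\frac{|x-Vt|^3}{\kappa t^2}\Bigr\}.
\]

Here is the main result.

\begin{theorem}\label{th:main}
There are absolute constants $0<c<C<\infty$ such that the following hold for
all $1/2<p\le1$, $0<\rho<1$, $t>0$ and $x\in\bZ$.

{\rm (Upper bound)}
\be\label{eq:UB}
\Pv^\rho\{Q(t)=x\}\le\frac{C}{\sigma(t)}\,e^{-cI_t(x)}.
\ee

{\rm (Lower bound)}
\be\label{eq:LB}
\Pv^\rho\{Q(t)=x\}\ge\frac{c}{\sigma(t)}\,e^{-CI_t(x)}.
\ee
\end{theorem}

We write $A\asymp B$ if $A/B$ lies between two positive absolute constants.

\begin{corollary}\label{cor:mom}
For all $1/2<p\le1$, $0<\rho<1$, $t\ge1$ and real $m\ge1$,
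\be\label{eq:mom}
\bigl(\Ev^\rho|Q(t)-Vt|^m\bigr)^{1/m}\asymp
\begin{cases}
(mt)^{1/2}+(m\kappa t^2)^{1/3},& m\le t,\\[3pt]
m/\log(1+m/t),& m\ge t.
\end{cases}
\ee
\end{corollary}

In particular, for all $t\ge1$ and $m\ge1$,
\[
c^m\kappa^{m/3}\,t^{2m/3}\le\Ev^\rho|Q(t)-Vt|^m\le(Cm)^m\,t^{2m/3}.
\]
In \cite{BS} the constant $C_1(\rho)$ of the upper bound and the time
$t_0(\rho)$ from which the lower bound holds both diverge as
$\rho\to\{0,1\}$. The authors suspected that their proof was responsible, and
the last display confirms this. By \eqref{eq:known} we also get, for $t\ge1$ and
$x\in\bZ$,
\[
t^{-1}\Var Q(t)\asymp1+(\kappa^2t)^{1/3},\qquad
\Var^\rho J_x(t)\asymp\chi\bigl(\sigma(t)+|x-Vt|\bigr).
\]
Thus superdiffusivity sets in at time $\kappa^{-2}$.

The theorem describes three zones in $w=x-Vt$. By Lemma \ref{lm:rate},
\[
I_t(x)\asymp
\begin{cases}
|w|^3/(\kappa t^2),&|w|\le\kappa t,\\
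w^2/t,&\kappa t\le|w|\le t/2,\\
\Gamma_t(x),&|w|\ge t/2.
\end{cases}
\]
As in Aronson's bounds for heat kernels \cite{Aro}, the constants in the two
exponents differ. We do not identify a sharp constant or a limit law.

The closest earlier result is that of Landon and Sosoe \cite{LS}. They bound
the probability of a moderate deviation $|Q(t)-Vt|\ge ut^{2/3}$ from above by
$Ce^{-cu^3}$, with constants that depend on the density and the rates. For fixed
parameters this already removes the restriction $m<3$. Together with Aggarwal's
limit theorem \cite{Agg}, their estimates give weak convergence of the rescaled
two-point function. For $p=1$ that convergence is due to \cite{FSp,BFP}. Under
weak asymmetry, moments of order $m<3$ were estimated in \cite{BQS} at fixed
density and for times beyond order $\theta^{-4}$, and moderate deviation
estimates appear in \cite{FSch}. For the related exit points of exponential
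last-passage percolation, cubic tail bounds from both sides are in \cite{EJS}.
These works concern moments, tails or weak limits. Theorem \ref{th:main} adds
uniformity in all parameters, resolution of single sites, and a matching lower
bound at every site.

\medskip

{\bf Organization of the paper.}
Section \ref{sc:cov} derives an evolution equation for $S_t$, which handles far
tails and the weakly asymmetric diffusive regime. Section \ref{sc:tail} proves a
uniform tail bound by the methods of \cite{BS,EJS,LS}. Section \ref{sc:loc} turns
the tail bound into a bound at single sites. Section \ref{sc:CK} proves the
Chapman--Kolmogorov inequality, which replaces the Markov property that $Q$
lacks. Section \ref{sc:proof} proves Theorem \ref{th:main} and Corollary
\ref{cor:mom}.

\medskip

{\bf Further notation.}
Constants $c,C$ are positive and absolute, and may change between occurrences.
Numbered constants stay fixed. The configuration $\delta_i$ has one particle, at
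$i$. Inner products and norms refer to $\nu^\rho$, and $\eb_i=\eta_i-\rho$. The
difference between the values of a function $f$ at $\eta_y=1$ and at $\eta_y=0$
is $\partial_yf$. Finally,
\[
G_t(w)=\min\Bigl\{|w|,\,\frac{w^2}t,\,\frac{|w|^3}{\kappa t^2}\Bigr\}.
\]
Note that $G_t(2w)\le8G_t(w)$, and that $G_t(w)\ge|w|/\sigma(t)$ for
$|w|\ge\sigma(t)$.

\section{Covariance identities}\label{sc:cov}

Let $T_t$ be the semigroup of ASEP and $\mathcal L$ its generator. The adjoints
$T_t^*$ and $\mathcal L^*$ in $L^2(\nu^\rho)$ belong to the process with $p$ and
$q$ interchanged, which is the mirror image of the original one. By the
definition of $Q$,
\be\label{eq:S}
S_t(x-y)=\int\partial_yT_t\eta_x\,d\nu^\rho
=\chi^{-1}\langle\eb_y,T_t\eb_x\rangle.
\ee
Alongside $S_t$ we estimate the symmetric kernel
\[
K_t(x)=\chi^{-1}\langle T_t\eb_0,T_t\eb_x\rangle.
\]
To treat both at once, fix $t$ and let $U_s=T_s$ for $s\le t$ and
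$U_s=T^*_{s-t}T_t$ for $t\le s\le2t$. This is the transition operator over
$[0,s]$ of an exclusion process whose mark probabilities are interchanged during
the first $(s-t)_+$ units of time. Hence
\[
g_s(x)=\chi^{-1}\langle\eb_0,U_s\eta_x\rangle
\]
is the law of a second class particle in that process. We have $g_t=S_t$ and
$g_{2t}=K_t$. In particular $K_t$ is a probability distribution.

We begin with two discrepancies. Suppose $\eta_y=\eta_z=0$ with $y<z$, and run
\[
\eta,\qquad\eta'=\eta+\delta_y,\qquad\eta''=\eta+\delta_z,\qquad
\eta^+=\eta+\delta_y+\delta_z
\]
in basic coupling. Let $L<R$ be the two sites where $\eta^+$ and $\eta$ differ. A
{\sl contact} is a ring of the edge $\{L,R\}$ at a time when $R=L+1$. Let
$\mathcal C$ be the event that a contact occurs by time $s$.

Off $\mathcal C$, the extra particle of $\eta'(s)$ is at $L$ and that of
$\eta''(s)$ is at $R$. A contact makes $\eta'$ and $\eta''$ equal. So on
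$\mathcal C$ their common extra particle is at $R$ if the last contact was marked
right, and at $L$ otherwise. The marks of contacts do not affect $\eta$ or
$\eta^+$. They therefore keep their original law when we condition on these two
processes and on all ring times. This gives
\be\label{eq:pair}
\Ev\bigl[\eta^+_x(s)-\eta'_x(s)-\eta''_x(s)+\eta_x(s)\bigr]
=\Ev\bigl[\theta\,\ind_{\mathcal C}\,(\ind\{L(s)=x\}-\ind\{R(s)=x\})\bigr].
\ee
For the process behind $U_s$ the same formula holds with $\theta$ replaced by
$\pm\theta$, according to the time of the last contact.

Summing \eqref{eq:pair} over $x\le b$ gives a nonnegative number. Adding particles
one at a time, we recover a consequence of the microscopic concavity coupling
\cite[Theorem 3.1]{BS}:
\be\label{eq:mono}
\Pv\{Q^\eta(t)\le b\}\quad\text{is nondecreasing in $\eta$.}
\ee

The next lemma uses the splitting of the current into linear and quadratic parts
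that underlies the Green--Kubo formula; see for example \cite{QV}.

\begin{lemma}\label{lm:evol}
Let $h_s(x)=\chi^{-2}\langle\eb_0\eb_1,U_s\eta_x\rangle$. For $0<s<t$,
\be\label{eq:evol}
\begin{split}
\frac{d}{ds}g_s(x)&=r_+\bigl(g_s(x-1)-g_s(x)\bigr)
+r_-\bigl(g_s(x+1)-g_s(x)\bigr)\\
&\qquad+\theta\chi\bigl(h_s(x+1)-h_s(x)\bigr).
\end{split}
\ee
For $t<s<2t$ the same holds with $r_+$ and $r_-$ interchanged and $-\theta$ in
place of $\theta$. Moreover
\be\label{eq:h}
r_+h_s\ge-\theta g_s\quad(s\le t),\qquad\qquad
q\,|h_s|\le\theta g_s\quad(s\le2t).
\ee
\end{lemma}

\begin{proof}
For $s<t$ the derivative is $\chi^{-1}\langle\mathcal L^*\eta_0,U_s\eta_x\rangle$,
and
\[
\mathcal L^*\eta_0=r_+(\eb_1-\eb_0)+r_-(\eb_{-1}-\eb_0)
+\theta(\eb_{-1}\eb_0-\eb_0\eb_1).
\]
Translation invariance gives \eqref{eq:evol}. For $s>t$, $\mathcal L$ takes the
place of $\mathcal L^*$.

Take $y=0$ and $z=1$ in the coupling above, with Bernoulli($\rho$) occupations
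elsewhere. Then $h_s(x)=\int\partial_0\partial_1U_s\eta_x\,d\nu^\rho$ is the left
side of \eqref{eq:pair}, while
\[
g_s(x)=(1-\rho)\,\Ev[\eta'_x(s)-\eta_x(s)]+\rho\,\Ev[\eta^+_x(s)-\eta''_x(s)].
\]
On $\mathcal C$, the discrepancy $\eta'-\eta$ is on the side named by the last
contact, and $\eta^+-\eta''$ is on the other side. Hence
$g_s(x)\ge r_+\Pv\{\mathcal C,\,R(s)=x\}$ for $s\le t$, and
$g_s(x)\ge q\,\Pv\{\mathcal C,\,x\in\{L(s),R(s)\}\}$ for all $s\le2t$. Comparison
with \eqref{eq:pair} proves \eqref{eq:h}.
\end{proof}

Each of $Q$, $L$, $R$ takes unit steps at rate at most $2$. So $g_s$ and $h_s$ have
Poisson tails, and \eqref{eq:evol} can be summed against exponentials.

\begin{corollary}\label{cor:far}
For all $t>0$ and $x\in\bZ$, $S_t(x)\le e^{t-\Gamma_t(x)}$.
\end{corollary}

\begin{proof}
Let $\lambda\ge0$ and $M(s)=\Ev^\rho e^{\lambda Q(s)}$. By Lemma \ref{lm:evol},
\[
M'\le\bigl(\psi(\lambda)+(1-e^{-\lambda})\kappa/r_+\bigr)M
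\le(\psi(\lambda)+1)M.
\]
Thus $M(t)\le e^{t+t\psi(\lambda)}$. Particle-hole symmetry extends this to
$\lambda<0$. Apply Chebyshev's inequality and optimize over $\lambda$.
\end{proof}

\begin{lemma}\label{lm:weak}
If $\theta\le1/2$ and $\kappa^2t\le2$, then
\[
S_t(x)\le Ct^{-1/2}e^{-cG_t(x-Vt)},\qquad K_t(x)\le Ct^{-1/2}e^{-cG_t(x)}.
\]
\end{lemma}

\begin{proof}
Now $r_\pm\ge q\ge1/4$. Consider the random walk given by the first line of
\eqref{eq:evol}, with its rates interchanged after time $t$. Let $\mu(s)$ be its
mean, so that $\mu(t)=Vt$ and $\mu(2t)=0$. Let $\pi$ be the law of its increment
over an interval of length $v$, and let $\mu$ be the mean of $\pi$.

Fix $|\lambda|\le1$. The function $e^{\lambda(x-\mu)}\pi(x)$ is a constant, at most
$e^{\lambda^2v}$, times the law of a difference of independent Poisson variables
with means at least $v/(4e)$. A Poisson mass function with mean $a$ is unimodal and
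bounded by $Ca^{-1/2}$, so its total variation is at most $Ca^{-1/2}$ as well.
Therefore
\begin{align*}
\sup_xe^{\lambda(x-\mu)}\pi(x)&\le Cv^{-1/2}e^{\lambda^2v},\\
\sum_xe^{\lambda(x-\mu)}|\pi(x+1)-\pi(x)|
&\le C(v^{-1/2}+|\lambda|)e^{\lambda^2v}\le Cv^{-1/2}e^{2\lambda^2v}.
\end{align*}
The function $W(s)=\sup_xe^{\lambda(x-\mu(s))-2\lambda^2s}g_s(x)$ is bounded on
$[0,2t]$. Apply Duhamel's formula to \eqref{eq:evol}, move the difference operator
onto $\pi$, and use $|h_s|\le4\theta g_s$. The result is
\[
W(s)\le Cs^{-1/2}+C\kappa\int_0^s(s-v)^{-1/2}W(v)\,dv.
\]
Iteration gives
$W(s)\le Cs^{-1/2}\sum_{n\ge0}(C\kappa\sqrt s\,)^n/\sqrt{n!}$, which is at most
$Cs^{-1/2}$ because $\kappa^2s\le4$. Take $s=t$ and $s=2t$, and optimize over
$|\lambda|\le1$.
\end{proof}

\section{Couplings and a uniform tail bound}\label{sc:tail}

The first lemma is a form of the label bound in \cite[Lemmas 4.1 and 5.2]{BS}.

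\begin{lemma}\label{lm:label}
Let $\xi\le\zeta$ be in basic coupling, and let $b\in\bZ$.

{\rm(a)} Suppose $\xi(0)=\zeta(0)$ on $(0,\infty)$, and let
$D=\sum_{i>b}(\zeta_i(t)-\xi_i(t))$. Then
$\Pv\{Q^\xi(t)\le b\}\le\Ev e^{-2\theta D}$.

{\rm(b)} Suppose $\xi(0)=\zeta(0)$ on $(-\infty,0)$, and let
$D=\sum_{i\le b}(\zeta_i(t)-\xi_i(t))$. Then
$\Pv\{Q^\zeta(t)>b\}\le\Ev e^{-2\theta D}$.
\end{lemma}

\begin{proof}
We may reset $\xi_0(0)=0$ and $\zeta_0(0)=1$, since this leaves $Q^\xi$ and
$Q^\zeta$ unchanged and can only increase $D$. Label the discrepancies $X_j$ between
$\zeta$ and $\xi$ in increasing order, with $X_0(0)=0$. Then $Q^\xi$ is always one of
the $X_j$. Its label changes only when an edge rings whose ends are $Q^\xi$ and
another discrepancy. At such a ring $Q^\xi$ goes to the end named by the mark, and the
mark does not affect $(\xi,\zeta)$.

Condition on the processes $(\xi,\zeta)$ and the ring times. Let $F_k$ be the
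conditional probability that the current label is at most $-k$. A ring between
$X_{-k}$ and $X_{-k+1}$ replaces $F_k$ by $pF_{k+1}+qF_{k-1}$ and changes no other
$F_j$. The inequalities $F_k\le(q/p)^k$ for $k\ge0$ hold initially and survive each
such update; here $0^0=1$. Only finitely many rings are relevant, so the inequalities
hold at time $t$.

In case (a), $Q^\xi(t)\le b$ means that the label is at most $-D$. Since
$q/p\le e^{-2\theta}$, this proves (a). Part (b) is the mirror image, because
$Q^\zeta$ goes to the end opposite to the mark.
\end{proof}

The next identity is the ASEP form of one due to Rains \cite{Rains}. Emrah, Janjigian
and Sepp\"al\"ainen \cite{EJS} showed how to get tail bounds from it, and Landon and
Sosoe \cite{LS} brought the method to ASEP through the six vertex model. We give a
direct proof. Let $\nu^{\alpha,\beta}$ be the product measure with density $\alpha$ on
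$(-\infty,0]$ and $\beta$ on $[1,\infty)$, and let $\ell(r)=\log\frac r{1-r}$.

\begin{lemma}\label{lm:rains}
For $\alpha,\beta\in(0,1)$, the process started from $\nu^{\alpha,\beta}$ satisfies
\[
\log\Ev\,e^{(\ell(\beta)-\ell(\alpha))J_x(t)}
=\int_\alpha^\beta\bigl(\theta t\,r(1-r)-xr\bigr)\,d\ell(r).
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu^{\alpha,\beta}$ and $z=e^{\ell(\beta)-\ell(\alpha)}$. Consider the
process on $[-N,N]$ in which, at each ring of a boundary edge, the outside site is
sampled afresh from $\nu$. In its generator, multiply the off-diagonal entries for jumps
$0\to1$ by $z$ and those for jumps $1\to0$ by $z^{-1}$. Let $\mathcal L_i$ be the part of
this matrix that belongs to the edge $\{i,i+1\}$.

A jump $0\to1$ multiplies the $\nu$-weight of a configuration by $z$, and jumps across
other edges preserve the weight. Thus for every $f$ on $\{0,1\}^{[-N,N]}$ and
$-N-1\le i\le N$,
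\[
\int\mathcal L_if\,d\nu=\theta\int(\eta_{i+1}-\eta_i)f\,d\nu.
\]
The sum over $i$ telescopes to $\theta(\beta-\alpha)\int f\,d\nu$. Consequently
\[
\Ev\bigl[z^{J_0(t)}f(\eta(t))\bigr]=e^{\theta t(\beta-\alpha)}\int f\,d\nu.
\]
For local $f$ we can let $N\to\infty$, because $|J_0(t)|$ is bounded by the number of
rings of one clock. Choose $f$ so that $f(\eta(t))=z^{J_x(t)-J_0(t)}$. For either sign
of $x$ its integral is $\bigl((1-\beta)/(1-\alpha)\bigr)^x$, and the lemma follows.
\end{proof}

\begin{proposition}\label{pr:tail}
For all $t,w>0$, $\ \Pv^\rho\{|Q(t)-Vt|\ge w\}\le Ce^{-cG_t(w)}$.
\end{proposition}

\begin{proof}
By particle-hole symmetry it is enough to bound $\Pv^\rho\{Q(t)\le b\}$ for
$b=\lfloor Vt-w\rfloor$. Let $\eps=w/(16\theta t)$. Then
\be\label{eq:slope}
V^rt-b\ge w/2\qquad\text{for }r\le\rho+4\eps.
\ee

\medskip
{\bf Case 1.} $\rho+4\eps\ge1$.
By \eqref{eq:mono} we may fill all sites. Then $Q$ is a rate one random walk with mean
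$V^1t\ge b+w/2$. The Chernoff bound gives $\exp(-c\min\{w,w^2/t\})$.

\medskip
{\bf Case 2.} $\rho+4\eps<1$.
Put $\alpha=\rho+\eps$ and $\gamma=\rho+3\eps$. Define $\beta$ and $\omega$ by
$\ell(\gamma)-\ell(\beta)=\ell(\beta)-\ell(\alpha)=\omega$. On $[\alpha,\gamma]$ the
function $\ell'(r)=1/(r(1-r))$ has average $\omega/\eps$, varies by a factor of at most
$3$, and is at least $1/(\chi+3\eps)$.

Couple $\xi(0)\sim\nu^{\alpha,\beta}$ and $\zeta(0)\sim\nu^{\gamma,\beta}$ so that
$\xi(0)\le\zeta(0)$ with equality on $(0,\infty)$. The variable $D$ of Lemma
\ref{lm:label}(a) is the difference of currents $J^\zeta_b(t)-J^\xi_b(t)$. Let
$M(r)=\theta t\,r(1-r)-br$. By \eqref{eq:slope}, $M'\ge w/2$ on $[\alpha,\gamma]$. The
Schwarz inequality and Lemma \ref{lm:rains} give
\begin{align*}
2\log\Ev e^{-\omega D/2}
&\le\int_\alpha^\beta M\,d\ell-\int_\beta^\gamma M\,d\ell
=-\int_\alpha^\gamma|M(r)-M(\beta)|\,d\ell(r)\\
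&\le-\frac w2\cdot\frac{\omega}{3\eps}\int_\alpha^\gamma|r-\beta|\,dr
\le-\frac{w\eps\omega}6.
\end{align*}
Let $a=\min\{\omega/2,2\theta\}$. By \eqref{eq:mono}, Lemma \ref{lm:label}(a) and
Jensen's inequality,
\[
\Pv^\rho\{Q(t)\le b\}\le\Pv\{Q^\xi(t)\le b\}\le\Ev e^{-aD}\le e^{-aw\eps/6}.
\]
Finally $\omega\ge\eps/(\chi+3\eps)$, so $a\ge c\min\{\eps/\chi,\theta\}$. Hence
$aw\eps\ge c\min\{w^3/(\kappa t^2),\,w^2/t\}$.
\end{proof}

\section{Dependence on the initial configuration}\label{sc:loc}

We study $u_z=T_t\eta_z$, the expected occupation of site $z$ at time $t$ as a function
of the initial configuration. We show that it is close to $\rho$ and depends mainly on
the sites near $z-Vt$. Throughout this section $t\ge1$, and
\[
\sigma=\sigma(t),\qquad\eps=\frac{\sigma}{\theta t},\qquad H=\eps\sigma.
\]
From $\sigma^2\ge t$ and $\sigma^3\ge\kappa t^2$ we get
\be\label{eq:H}
H\ge1/\theta\ge1,\qquad\chi\sigma\le H^2.
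\ee
A superscript $\alpha$ indicates a quantity computed at density $\alpha$. If $k\ge1$ and
$|\alpha-\rho|\le k\eps$, then $\chi^\alpha\le\chi+k\eps$ and hence
$\kappa^\alpha t^2\le(1+k)\sigma^3$. It follows that
\be\label{eq:alpha}
\sigma^\alpha\le(1+k)^{1/3}\sigma,\qquad G^\alpha_t(k\sigma)\ge k/2.
\ee

Let $\eta^<$ be the configuration $\eta$ with all particles in $[0,\infty)$ removed, and
put
\[
\Delta^\rho(z)=\int\bigl(u_z(\eta)-u_z(\eta^<)\bigr)\,d\nu^\rho.
\]
The integrand is nonnegative. Increasing $z$ has the same effect as moving the cut to the
left, so $\Delta^\rho$ is nondecreasing.

\begin{lemma}\label{lm:cut}
If $w\ge2\sigma$ and $z\le Vt-w$, then
$\Delta^\rho(z)\le C(\rho\wedge\eps)\,e^{-cG_t(w)}$.
\end{lemma}

\begin{proof}
Let $b=z+\lceil\sigma\rceil-1$, so that $b\le Vt-w/2$. Run $\eta\sim\nu^\rho$ and
$\eta^<$ in basic coupling, and set
\[
Y=\sum_{i=z}^b\bigl(\eta_i(t)-\eta^<_i(t)\bigr).
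\]
The number of terms lies between $\sigma$ and $2\sigma$. Thus
$\Delta^\rho(z)\le\Ev Y/\sigma$. We bound $\Ev Y$ in two ways.

First restore the removed particles one at a time. Each acts as a second class particle
in a configuration below $\eta$. By \eqref{eq:mono} and Proposition \ref{pr:tail},
\[
\Ev Y\le\rho\sum_{y\ge0}\Pv^\rho\{y+Q(t)\le b\}\le C\rho\sigma e^{-cG_t(w)}.
\]
This proves the bound with $\rho$.

For the bound with $\eps$, let $\pi=\Pv^\rho\{Q(t)\le b\}\le Ce^{-cG_t(w)}$. Lemma
\ref{lm:label}(b) gives $\Ev[1-e^{-2\theta Y}]\le\pi$. Since $\theta\ge1/H$,
\be\label{eq:Y}
\Ev\bigl[1\wedge(Y/H)\bigr]\le2\pi.
\ee
We claim that $\Ev Y^2\le CH^2$. Let $k\ge1$ and $\alpha=(\rho-k\eps)_+$. Couple a
stationary density-$\alpha$ process $\xi\le\eta$, and let $Y'$ be the analogue of $Y$ for
$\xi$. Since $\xi^<\le\eta^<$,
\[
Y\le\sum_{i=z}^b\eta_i(t)-\sum_{i=z}^b\xi_i(t)+Y'.
\]
The two sums are binomial. Their means differ by at most $2kH$, and by \eqref{eq:H} their
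variances are at most $2\sigma(\chi+k\eps)\le4kH^2$. By Bernstein's inequality each
deviates from its mean by $kH$ with probability at most $2e^{-ck}$. If $\alpha=0$ then
$Y'=0$. Otherwise $V^\alpha t-b\ge2k\sigma$. Then the argument for \eqref{eq:Y},
Proposition \ref{pr:tail} and \eqref{eq:alpha} give
\[
\Pv\{Y'\ge H\}\le2\,\Pv^\alpha\{Q(t)\le b\}\le Ce^{-ck}.
\]
Thus $\Pv\{Y\ge5kH\}\le Ce^{-ck}$, which proves the claim. With \eqref{eq:Y} we conclude
that
\[
\Ev Y\le2H\pi+(\Ev Y^2)^{1/2}\,\Pv\{Y\ge H\}^{1/2}\le C\eps\sigma\sqrt\pi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:norms}
$\|u_z-\rho\|_1\le C(\chi\wedge\eps)$ and
$\|u_z-\rho\|_3^3\le C(\chi\wedge\eps)\,\eps^2$.
\end{lemma}

\begin{proof}
The law of $u_z$ does not depend on $z$, so we are free to choose $z$. Let $k\ge4$ and
$z=\lfloor Vt-k\sigma\rfloor$. Let $\zeta_i=\ind\{i<0\}$ be the step configuration. Since
$\eta^<\le\zeta$,
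\be\label{eq:step}
\int\bigl(u_z(\eta)-u_z(\zeta)\bigr)_+\,d\nu^\rho\le\Delta^\rho(z)
\le C(\rho\wedge\eps)e^{-ck}.
\ee
Next we show that $u_z(\zeta)\le\rho+C_1k\eps$. Put $\alpha=\rho+k\eps$. We may assume
$\alpha<1$. The symmetry $\eta_i\mapsto1-\eta_{-1-i}$ fixes $\zeta$, so
\[
1-u_z(\zeta)=u_{-1-z}(\zeta)\ge\int u_{-1-z}(\eta^<)\,d\nu^{1-\alpha}
=1-\alpha-\Delta^{1-\alpha}(-1-z).
\]
Here $-1-z\le V^{1-\alpha}t-k\sigma$, and
$k\sigma\ge2\sigma^\alpha=2\sigma^{1-\alpha}$ by \eqref{eq:alpha}. Lemma \ref{lm:cut} at
density $1-\alpha$ bounds the last term by $C\sigma^\alpha/(\theta t)\le Ck\eps$, as
required.

Now \eqref{eq:step} gives
\be\label{eq:excess}
\int(u_0-\rho-C_1k\eps)_+\,d\nu^\rho\le C(\rho\wedge\eps)e^{-ck}
\ee
for $k\ge4$. The case $k=4$ and $\int u_0\,d\nu^\rho=\rho$ show that
$\int(u_0-\rho)_+\,d\nu^\rho\le C(\rho\wedge\eps)$. So \eqref{eq:excess} holds for all
$k\ge0$. Since $u_0-\rho$ has mean zero and $\|u_0-\rho\|_1\le\|\eb_0\|_1=2\chi$, the first
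assertion follows.

Integrating \eqref{eq:excess} against $k\,dk$ gives
$\int(u_0-\rho)_+^3\,d\nu^\rho\le C(\rho\wedge\eps)\eps^2$. This integral is also at most
$(1-\rho)^3$. Together the two bounds give $C(\chi\wedge\eps)\eps^2$. Particle-hole symmetry
handles the negative part.
\end{proof}

\begin{proposition}\label{pr:strong}
If $t\ge1$, and $\theta\ge1/2$ or $\kappa^2t\ge1$, then
\[
S_{2t}(x)\le\frac C{\sigma(t)}e^{-cG_t(x-2Vt)},\qquad
K_t(x)\le\frac C{\sigma(t)}e^{-cG_t(x)}.
\]
\end{proposition}

\begin{proof}
If $\kappa^2t\ge1$ then $\eps^2=\chi/\sigma$. Otherwise $\sigma=\sqrt t$ and $\theta\ge1/2$,
so $\eps\le2/\sigma$. In both cases $(\chi\wedge\eps)\eps\le2\chi/\sigma$.

Call $z-Vt$ the {\sl center} of $u_z$. Let $w\ge0$, and let $B$ be a half-line of sites that
lies on one side of the center at distance at least $w$. Write $E_B$ for integration over the
coordinates in $B$. We claim that
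\be\label{eq:loc}
\|u_z-E_Bu_z\|_2^2\le C\,\frac\chi\sigma\,e^{-cG_t(w)},\qquad
\|u_z-\rho\|_2^2\le C\,\frac\chi\sigma.
\ee
The second bound follows from Lemma \ref{lm:norms} and the inequality
$\|f\|_2^2\le\|f\|_1^{1/2}\|f\|_3^{3/2}$. By the same inequality, the first bound follows from
\be\label{eq:loc1}
\|u_z-E_Bu_z\|_1\le C(\chi\wedge\eps)e^{-cG_t(w)}.
\ee
For $w\le2\sigma$ we have $G_t(w)\le8$, so Lemma \ref{lm:norms} gives \eqref{eq:loc1}. Let
$w\ge2\sigma$. By translation and particle-hole symmetry we may take $B=[0,\infty)$ and
$z\le Vt-w$. The function $u_z(\eta^<)$ does not depend on the coordinates in $B$, so
$\|u_z-E_Bu_z\|_1\le2\Delta^\rho(z)$. Integrating out one coordinate at a time and using
\eqref{eq:S}, we also have
\[
\|u_z-E_Bu_z\|_1\le2\chi\sum_{y\ge0}\|\partial_yu_z\|_1=2\chi\,\Pv^\rho\{Q(t)\le z\}.
\]
Lemma \ref{lm:cut} and Proposition \ref{pr:tail} now give \eqref{eq:loc1}.

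By reflection, \eqref{eq:loc} also holds for $T_t^*\eta_0$, whose center is $Vt$. Let $f$ and
$g$ be two of these functions, with the center of $g$ at distance $2w$ to the right of that of
$f$. Split $\bZ$ at the midpoint into a left half-line $A$ and a right half-line $B$. Since
$E_Bf$ and $E_Ag$ are independent,
\[
\Cov(f,g)=\Cov(f-E_Bf,\,g)+\Cov(E_Bf,\,g-E_Ag)\le C\,\frac\chi\sigma\,e^{-cG_t(w)}.
\]
Apply this to $\chi S_{2t}(x)=\Cov(T_t^*\eta_0,u_x)$ and to $\chi K_t(x)=\Cov(u_0,u_x)$.
\end{proof}

\section{A Chapman--Kolmogorov inequality}\label{sc:CK}

The process $Q$ is not Markov, and $S_{s+t}$ is not the convolution $S_s*S_t$. However,
$\chi S_{s+t}(x)$ is the covariance of two increasing functions, and $S_s*S_t(x)$ is the inner
product of their vectors of influences. Talagrand \cite{Tal} bounded the first kind of quantity
from below by the second. We need the $L^2$ form of this principle, due to De, Nadimpalli and
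Servedio \cite{DNS}. The proof below is their interpolation argument, with Markov's polynomial
inequality in place of complex analysis.

\begin{proposition}\label{pr:CK}
For all $s,t>0$, $x\in\bZ$ and integers $d\ge1$,
\[
S_{s+t}(x)\ge\frac{S_s*S_t(x)}{4d^2}-2^{-d}\sqrt{K_s(0)K_t(0)}.
\]
\end{proposition}

\begin{proof}
The functions $f=T_s^*\eb_0$ and $g=T_t\eb_x$ are increasing and have mean zero. By reflection,
$\|f\|_2\|g\|_2=\chi\sqrt{K_s(0)K_t(0)}$. Let $f_A$ and $g_A$ be their coefficients in the
orthonormal basis $\chi^{-|A|/2}\prod_{i\in A}\eb_i$, indexed by finite sets $A\subset\bZ$. Put
\[
\Phi(r)=\sum_Ar^{|A|}f_Ag_A=\langle f,\mathcal N_rg\rangle,\qquad0\le r\le1.
\]
Here $\mathcal N_r$ is the Markov operator that resamples each coordinate independently with
probability $1-r$. For $r<1$,
\[
\Phi'(r)=\chi\sum_y\langle\partial_yf,\mathcal N_r\partial_yg\rangle\ge0.
\]
Hence $0=\Phi(0)\le\Phi(r)\le\Phi(1)=\chi S_{s+t}(x)$. By \eqref{eq:S},
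$\Phi'(0)=\chi\sum_yS_s(y)S_t(x-y)$.

Let $P$ be the power series $\Phi$ truncated at degree $d$. The absolute values of the
coefficients of $\Phi$ sum to at most $\|f\|_2\|g\|_2$. So on $[0,1/2]$,
\[
|P|\le\Phi(1)+2^{-d}\|f\|_2\|g\|_2.
\]
Markov's inequality for a polynomial of degree at most $d$ on an interval of length $1/2$ states
that $\max|P'|\le4d^2\max|P|$. Since $P'(0)=\Phi'(0)$, the proposition follows.
\end{proof}

\section{Pointwise bounds for the second class particle}\label{sc:proof}

In this section $w=x-Vt$. We first collect the properties of $\Gamma_t$ that we use.

\begin{lemma}\label{lm:rate}
{\rm(a)} $\Gamma_t(x)\ge\frac12|w|\log(1+|w|/t)$.

{\rm(b)} $\Gamma_t(x)\le w^2/(\kappa t)$. If $|w|\le t/2$, then $\Gamma_t(x)\le2w^2/t$.

{\rm(c)} If $r_\pm\ge1/2$ and $\pm w\ge0$, then $\Gamma_t(x)\le2|w|\log(1+|w|/t)$.

{\rm(d)} If $\pm x>0$, then $\Gamma_t(x)\ge|x|\log\bigl(|x|/(r_\pm t)\bigr)-|x|$.
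\end{lemma}

\begin{proof}
With $\varphi(\lambda)=e^\lambda-1-\lambda\ge0$,
\[
\Gamma_t(x)=\sup_\lambda\{\lambda w-tr_+\varphi(\lambda)-tr_-\varphi(-\lambda)\}.
\]
The Legendre transform of $\varphi$ is $\varphi^*(y)=(1+y)\log(1+y)-y$. It is at most $y^2$ for
$y\ge-1$, and lies between $\frac12y\log(1+y)$ and $y\log(1+y)$ for $y\ge0$. From
$\varphi(\pm\lambda)\le\varphi(|\lambda|)$ we get $\Gamma_t(x)\ge t\varphi^*(|w|/t)$, and hence
(a). Dropping either term gives $\Gamma_t(x)\le r_\pm t\,\varphi^*(\pm w/(r_\pm t))$. The sign of
$w$ then yields (c) and the first part of (b). The sign with $r_\pm\ge1/2$ yields the second part
of (b). Part (d) is trivial if $|x|<r_\pm t$. Otherwise take $e^{\pm\lambda}=|x|/(r_\pm t)$ in the
definition of $\Gamma_t$.
\end{proof}

\subsection{Upper bound}

The preceding sections give, for all parameters,
\begin{align}
S_t(x)&\le\frac C{\sigma(t)}e^{-cG_t(w)}&&\text{for }t>0,\label{eq:Sup}\\
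K_t(x)&\le\frac C{\sigma(t)}e^{-cG_t(x)}&&\text{for }t\ge1.\label{eq:Kup}
\end{align}
Indeed, for $t\le2$ the bound \eqref{eq:Sup} follows from Proposition \ref{pr:tail}. If $t\ge1$,
$\theta\le1/2$ and $\kappa^2t\le2$, then $\sigma(t)\asymp\sqrt t$ and Lemma \ref{lm:weak} gives both
bounds. In the remaining cases apply Proposition \ref{pr:strong}, at time $t/2$ for $S_t$ and at
time $t$ for $K_t$.

If $\Gamma_t(x)\ge2t$, Corollary \ref{cor:far} gives $S_t(x)\le e^{-t/2}e^{-\Gamma_t(x)/4}$. This
implies \eqref{eq:UB}, because $\sigma(t)\le1+t$. If $\Gamma_t(x)<2t$, then
$\Gamma_t(x)\le8\min\{|w|,w^2/t\}$. This is immediate for $|w|\ge t/2$, and follows from Lemma
\ref{lm:rate}(b) otherwise. Hence $I_t(x)\le8G_t(w)$, and \eqref{eq:Sup} implies \eqref{eq:UB}.

\subsection{Lower bound}

We prove the bound near the characteristic and for short times, and then join such pieces together.
By \eqref{eq:Kup} and $K_t(0)\le1$, we have $K_t(0)\le C_2/\sigma(t)$ for all $t>0$. Proposition
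\ref{pr:CK} therefore gives
\be\label{eq:CK}
S_{s+t}(x)\ge\frac{S_s*S_t(x)}{4d^2}-\frac{C_2\,2^{-d}}{\sigma(s\wedge t)},\qquad d\ge1.
\ee
The first lemma rules out approximate periodicity of $S_s$ at every scale. We write
$\widehat f(k)=\sum_xf(x)e^{ikx}$.

\begin{lemma}\label{lm:fourier}
There is an absolute $s_0\ge1$ such that for $s\ge s_0$ and $|k|\le\pi$,
\[
|\widehat S_s(k)|\le\exp\bigl(-c\min\{1,k^2\sigma(s)^2\}\bigr).
\]
\end{lemma}

\begin{proof}
Let $F=\sum_{j=1}^ne^{ikj}\eb_j$ and $v\le s$. Since the semigroup is a contraction,
$|\langle F,T_sF\rangle|^2\le\|F\|_2^2\,\|T_vF\|_2^2$. Divide by $(n\chi)^2$ and let $n\to\infty$ to
get
\be\label{eq:FK}
|\widehat S_s(k)|^2\le\widehat K_v(k)=1-\sum_xK_v(x)(1-\cos kx).
\ee
By \eqref{eq:Kup} there are absolute $B,s_0\ge1$ such that, for $v\ge s_0$, the probability
distribution $K_v$ gives mass at least $1/2$ to $\{\sigma(v)/B\le|x|\le B\sigma(v)\}$. Hence
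\[
\widehat K_v(k)\le1-ck^2\sigma(v)^2\qquad\text{if $v\ge s_0$ and $B|k|\sigma(v)\le1$.}
\]
If $B|k|\sigma(s)\le1$, take $v=s$. If $B|k|\sigma(s_0)\le1<B|k|\sigma(s)$, take $v\in[s_0,s]$ with
$B|k|\sigma(v)=1$.

In the remaining case $|k|\ge c$, and we take $v=1$. Recall that $K_1$ is the law of a second class
particle at time $2$. Suppose the four edges in $[-2,2]$ ring just once in total during $[0,2]$, on
$\{0,\pm1\}$ and after time $1$. This has probability $e^{-8}$ for each sign, and the particle then
moves with probability $r_\pm$. So $K_1(1)+K_1(-1)\ge e^{-8}$, and \eqref{eq:FK} finishes the proof.
\end{proof}

\begin{lemma}\label{lm:near}
There are absolute constants $t_0\ge1$ and $0<c_0\le1$ such that $S_t(x)\ge c/\sigma(t)$ whenever
$t\ge t_0$ and $|x-Vt|\le c_0\sigma(t)$.
\end{lemma}

\begin{proof}
Let $s\ge s_0$, $\sigma=\sigma(s)$ and $v^2=\Var Q(s)$. By \eqref{eq:Sup},
\[
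\Ev^\rho|Q(s)-Vs|^3\le C\sigma^3,\qquad
\int_{-\pi}^\pi|\widehat S_s(k)|^2\,dk=2\pi\sum_xS_s(x)^2\le C/\sigma.
\]
Letting $k\to0$ in Lemma \ref{lm:fourier} gives $v\ge c\sigma$, so $v\asymp\sigma$. Put
$f(k)=e^{-ikVs}\widehat S_s(k)\ind\{|k|\le\pi\}$. By Fourier inversion the convolution powers of
$S_s$ satisfy
\[
\Bigl|v\sqrt n\,S_s^{*n}(x)-\frac{e^{-(x-nVs)^2/(2nv^2)}}{\sqrt{2\pi}}\Bigr|
\le\int_\bR\Bigl|f\Bigl(\frac y{v\sqrt n}\Bigr)^n-e^{-y^2/2}\Bigr|\,dy.
\]
The integral tends to $0$ as $n\to\infty$, uniformly in $p$, $\rho$ and $s$. To see this, note that
the integrand tends to $0$ uniformly on bounded sets by the third moment bound. For
$|y|\le v\sqrt n/\sigma$, Lemma \ref{lm:fourier} bounds $|f|^n$ by $e^{-cy^2}$. The integral of
$|f|^n$ over the other $y$ is at most $v\sqrt n\,e^{-c(n-2)}\,C/\sigma$. We can therefore fix an
absolute $n$ and an absolute $c_1>0$ such that
\be\label{eq:LLT}
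S_s^{*n}(x)\ge2c_1/\sigma\qquad\text{for }|x-nVs|\le\sigma.
\ee

Next, for each $j\ge1$ and $\gamma>0$ there is $a(j,\gamma)>0$, depending on nothing else, such that
\be\label{eq:ind}
S_{js}\ge a(j,\gamma)\bigl(S_s^{*j}-\gamma/\sigma\bigr)\qquad\text{on }\bZ.
\ee
For $j=1$ take $a=1$. Given the case $j$, let $a=a(j,\gamma/2)$ and choose $d$ with
$C_22^{-d}\le a\gamma/(8d^2)$. Then \eqref{eq:CK} for the times $js$ and $s$ gives the case $j+1$
with constant $a/(4d^2)$.

By \eqref{eq:LLT}, and \eqref{eq:ind} with $j=n$ and $\gamma=c_1$, we have $S_{ns}(x)\ge c/\sigma(s)$
for $|x-nVs|\le\sigma(s)$. Since $\sigma(s)\le\sigma(ns)\le n\sigma(s)$, the lemma holds with
$t_0=ns_0$ and $c_0=1/n$.
\end{proof}

For short times we use the bound
\be\label{eq:short}
S_s(\pm n)\ge e^{-(n+2)s}\,\frac{(r_\pm s)^n}{n!},\qquad n\ge0,\ s>0.
\ee
To prove it for $+n$, require that during $[0,s]$ the $n$ edges in $[0,n]$ ring once each, in order
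from left to right, and that the two neighboring edges are silent. This has probability
$e^{-(n+2)s}s^n/n!$. At each ring $Q$ meets a site that still has its initial value, and advances
with probability $r_+$. The case $-n$ is the same.

The next lemma joins $N$ pieces at a cost that is only exponential in $N$.

\begin{lemma}\label{lm:chain}
Let $s>0$, let $b$ be an integer with $0\le b\le\sigma(s)$, and put
\[
\Lambda(t,x)=-\log\Bigl[(b+1)\min_{|y-x|\le b}S_t(y)\Bigr]\in[0,\infty).
\]
If $N$ is a power of $2$ and $x_1,\dots,x_N\in\bZ$, then
\[
\Lambda(Ns,\,x_1+\dots+x_N)\le C\sum_{i=1}^N\bigl(1+\Lambda(s,x_i)\bigr).
\]
\end{lemma}

\begin{proof}
Let $t\ge s$, $x,x'\in\bZ$ and $\Lambda=\Lambda(t,x)+\Lambda(t,x')$. If $|y-x-x'|\le b$, there are at
least $b+1$ sites $z$ with $|z-x|\le b$ and $|y-z-x'|\le b$. Thus $(b+1)S_t*S_t(y)\ge e^{-\Lambda}$,
and by \eqref{eq:CK},
\[
(b+1)S_{2t}(y)\ge\frac{e^{-\Lambda}}{4d^2}-2C_2\,2^{-d}.
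\]
For some $d\le C(1+\Lambda)$ the right side is at least $e^{-\Lambda}/(8d^2)$. Therefore
\be\label{eq:double}
\Lambda(2t,x+x')\le\Lambda+C\sqrt{1+\Lambda}.
\ee
Divide $\{1,\dots,N\}$ into consecutive blocks $B$ of length $2^j$. Let $A_j$ be the average of
$1+\Lambda(2^js,\sum_{i\in B}x_i)$ over these blocks. By \eqref{eq:double} and concavity,
$A_{j+1}\le2A_j+C\sqrt{A_j}$. Hence $\sqrt{A_{j+1}}\le\sqrt{2A_j}+C$. Divide by $2^{(j+1)/2}$ and sum
to get $2^{-j/2}\sqrt{A_j}\le\sqrt{A_0}+C$. Since $A_0\ge1$, the case $2^j=N$ is the claim.
\end{proof}

We now prove \eqref{eq:LB}. Increase $t_0$ so that $c_0\sqrt{t_0}\ge4$. Given $N$, we always put
$s=t/N$ and write $x=x_1+\dots+x_N$ with $x_i\in\{\lfloor x/N\rfloor,\lceil x/N\rceil\}$.

\medskip
{\bf Case 1.} $t>t_0$ and $|w|<t/(2t_0)$.
\medskip

Let $N$ be the smallest member of $\{1,2,4,\dots\}$ such that
\be\label{eq:N}
|w|/N\le\tfrac14c_0\,\sigma(t/N).
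\ee
The power of $2$ with $t/N\in(t_0,2t_0]$ satisfies \eqref{eq:N}. So $N$ exists and $s>t_0$. Let
$b=\lfloor c_0\sigma(s)/2\rfloor$. If $|y-x_i|\le b$, then
\[
|y-Vs|\le b+1+|w|/N\le c_0\sigma(s).
\]
Lemma \ref{lm:near} gives $\Lambda(s,x_i)\le C$, and Lemma \ref{lm:chain} gives
\[
S_t(x)\ge\frac{e^{-CN}}{b+1}\ge\frac{e^{-CN}}{2\sigma(t)}.
\]
If $N>1$, then \eqref{eq:N} fails for $N/2$. Hence
\[
|w|\ge cN\sigma(t/N)\ge c\max\bigl\{(Nt)^{1/2},\,(N\kappa t^2)^{1/3}\bigr\}.
\]
Thus $N\le1+C\min\{w^2/t,\,|w|^3/(\kappa t^2)\}$. By Lemma \ref{lm:rate}(a) this is at most
$1+CI_t(x)$, and \eqref{eq:LB} follows.

\medskip
{\bf Case 2.} $t\le t_0$ or $|w|\ge t/(2t_0)$.
\medskip

Take $b=0$, and let $N$ be the smallest member of $\{1,2,4,\dots\}$ with $N\ge t$. Then $s\le1$ and
$|x_i|/s\le(N+|x|)/t$. The nonzero $x_i$ have the sign of $x$; let $r$ be the corresponding rate
$r_\pm$. By \eqref{eq:short} and Lemma \ref{lm:rate}(d),
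\[
\sum_i\Lambda(s,x_i)\le2N+|x|+|x|\log\frac{N+|x|}{rt}\le3N+2|x|+\Gamma_t(x).
\]
Lemma \ref{lm:rate}(a) gives $|x|\le t+|w|\le C(t+\Gamma_t(x))$. So by Lemma \ref{lm:chain},
\be\label{eq:poisson}
-\log S_t(x)\le C\bigl(1+t+\Gamma_t(x)\bigr).
\ee
If $|w|\ge t/(2t_0)$, parts (a) and (b) of Lemma \ref{lm:rate} give $t\le C\Gamma_t(x)$ and
$\Gamma_t(x)\le2t_0I_t(x)$. Otherwise $t\le t_0$ and $|w|\le t/2$, so $t$ and $\Gamma_t(x)$ are both
at most $t_0$. Either way the right side of \eqref{eq:poisson} is at most $C(1+I_t(x))$. Since
$\sigma(t)\ge1$, this proves \eqref{eq:LB} and completes the proof of Theorem \ref{th:main}.

\subsection{Moments}

It remains to prove Corollary \ref{cor:mom}. Let $a$ be the right side of \eqref{eq:mom}, let
$\sigma=\sigma(t)$, and for $v\ge0$ put
\[
F(v)=\min\bigl\{v\log(1+v/t),\ v^3/(\kappa t^2)\bigr\}.
\]
Then $F(v)/v$ is increasing, $F(2v)\le8F(v)$, $F(\sigma)\ge c$ and $a\ge\sigma$. Moreover
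$F(a)\asymp m$. For $m\le t$ this holds because $a\le2t$, so that $\log(1+a/t)\asymp a/t$. For
$m\ge t$ we have $a\ge t$, the first term of $F(a)$ is the smaller one, and
$\log(1+a/t)\asymp\log(1+m/t)$.

By Lemma \ref{lm:rate}(a), $I_t(x)\ge cF(|w|)$. So \eqref{eq:UB} gives
\[
\Ev^\rho|Q(t)-Vt|^m\le\sup_{v\ge0}\bigl(v^me^{-cF(v)}\bigr)\cdot\frac C\sigma\sum_xe^{-cF(|x-Vt|)}.
\]
The supremum is at most $(Ca)^m$, since $F(v)\ge cmv/a$ for $v\ge a$. The second factor is at most
$C$, since $F(v)\ge cv/\sigma$ for $v\ge\sigma$.

For the lower bound choose the sign with $r_\pm\ge1/2$. At least $\sigma$ sites satisfy
$a\le\pm w\le a+2\sigma$. At each of them $I_t(x)\le2F(3a)\le Cm$, by Lemma \ref{lm:rate}(c). Summing
\eqref{eq:LB} over these sites gives $\Ev^\rho|Q(t)-Vt|^m\ge c\,a^me^{-Cm}$. Taking $m$th roots
proves \eqref{eq:mom}.

\end{document}
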